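\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}{Challenge}

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Simple Local Computation Algorithm for Set Cover\\ via Multiplicative Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Local Computation Algorithms (LCAs) for set cover on instances with sets of size at most $\Delta$ and elements of frequency at most $f$.
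Mitrovi\'c, Ramachandran, Rubinfeld, and Singhal (2026) showed that $2^{O(\log\Delta\cdot\log f)}$ probes per query suffice for an expected $O(\log\Delta)$ approximation.
Their LCA simulates the phases of the greedy algorithm with noisy estimates and corrects earlier phases retroactively.

We give a short, self-contained proof of the same theorem, using an algorithm that has no phases and makes no corrections.
Every set and every element holds a weight, which it raises or lowers in each round according to a single bit.
The analysis consists of one recurrence, one application of Markov's inequality, three potential functions, and independent rounding.
\end{abstract}

\tableofcontents

\section{Introduction}
When an input is very large, one often needs only a few entries of a solution and would like to pay only for those.
Local Computation Algorithms (LCAs), defined in~\cite{RTVX11,ARVX12}, model this situation.
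An LCA for set cover is asked whether a particular set is in the cover.
It must answer after probing a small part of the instance, and all of its answers must describe one and the same cover.

\paragraph{Local simulation of distributed algorithms.}
Let $\Delta$ bound the size of a set, and let $f$ bound the number of sets containing an element.
An $O(\log\Delta)$-approximate cover can be computed in $r=O(\log\Delta\cdot\log f)$ distributed rounds~\cite{KMW06}, so the reduction of Parnas and Ron~\cite{PR07} gives an LCA with $(\Delta f)^{O(r)}$ probes.
Grunau, Mitrovi\'c, Rubinfeld, and Vakilian~\cite{GMRV20} lowered this to $\Delta^{O(\log\Delta)}\cdot 2^{O(r\log r)}$.
Recently, Mitrovi\'c, Ramachandran, Rubinfeld, and Singhal~\cite{MRRS26} reached $2^{O(r)}$.

With this budget, a vertex can consult only a constant number of neighbors about the preceding round, so its estimates are wrong with constant probability.
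Most of the work in~\cite{MRRS26} goes into detecting these errors in later rounds, repairing them, and paying for the repairs.
This leads us to ask:
\begin{center}
\emph{Can the bound $2^{O(r)}$ be reached by an algorithm that never repairs an error?}
\end{center}
We show that it can, and that the proof then becomes short.

\paragraph{Open problems.}
We do not improve the exponent.
The questions of~\cite{MRRS26} about LCAs with $2^{o(r)}$ or $\poly(\Delta,f)$ probes are left open.

\subsection{Overview of the result and approach}
We give a new proof of the following statement, which is Theorem~1.1 of~\cite{MRRS26}.

\begin{theorem}\label{thm:main}
Set cover with set sizes at most $\Delta$ and element frequencies at most $f$ has an LCA with the following guarantees.
For every value of the random string, the answers describe a valid integral cover $\cC$, and each query takes $2^{O(\log\Delta\cdot\log f)}$ probes.
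Moreover, $\E|\cC|=O(\log\Delta)\cdot\opt$.
\end{theorem}

\subsubsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the model and the parameters.
Section~\ref{sec:main} presents a random process that is cheap to simulate locally and whose expectation gives a fractional cover.
Section~\ref{sec:integral} rounds this cover.
No result from earlier work is used in the proofs.

\subsubsection{Starting point: a one-bit test}
View the instance as a bipartite graph with weights on the vertices.
Call the total weight $\lambda$ of the neighbors of a vertex its \emph{load}.
Suppose that weights change by at most a constant factor per round.
A simplified form of Ghaffari's pruning rule~\cite{Gha22} then gives each vertex one bit per round, at a cost of a constant factor per round in the number of probes.
We say that the vertex is \emph{hit} when this bit is $1$.
Whatever happened in earlier rounds,
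\begin{equation}\label{eq:intro}
1-\exp(-\lambda)\ \le\ \Pr[\text{the vertex is hit}]\ \le\ 2\lambda .
\end{equation}
The greedy algorithm relies on sharp thresholds and irrevocable decisions, so it is a poor match for such a crude test.

\begin{challenge}\label{ch:one}
Design a set cover algorithm whose analysis can work with the bounds~\eqref{eq:intro}.
\end{challenge}

\subsubsection{Multiplicative updates -- addressing Challenge~\ref{ch:one}}
We make every decision reversible.
A set doubles its weight when it is hit and halves it otherwise, staying between $1/\poly(f)$ and $1$.
An element divides its weight by $4$ when it is hit and multiplies it by $1+\Theta(1/\log f)$ otherwise.
Think of the weight of an element as the price it offers for being covered.
The analysis has three steps.
\begin{enumerate}
\item Sets react faster than prices rise, so the expected load of each set stays $O(1)$. The prices thus sum to $O(\opt)$ in expectation.
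\item A price stays bounded only if its element is hit often. Over the whole run, each element therefore receives expected weight $\Omega(\log\Delta)$ from its sets.
\item The growth of the set weights is paid for by drops in prices. The set weights in excess of their minimum therefore add up to $O(\log\Delta)\cdot\opt$ in expectation.
\end{enumerate}

\subsubsection{From fractional to integral}
These steps control only expectations, and that is enough.
Each set decides whether to join the cover by looking at its weight in \emph{its own independent runs} of the process.
The decisions of different sets are then independent, and the textbook analysis of randomized rounding applies.

\subsection{Comparison to the Most Relevant Prior Work}
The closest works are \cite{MRRS26}, \cite{Gha22}, and \cite{KMNT20}.

\paragraph{Comparison of techniques.}
The proof in~\cite[Sections 4--6]{MRRS26} uses two mutually recursive estimators, each indexed by the iteration being estimated and by the later iteration asking for the estimate.
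Their accuracy is established by a joint induction on six probability bounds, using ten kinds of bad events and Chernoff bounds.
Further arguments charge the retroactive updates and adapt the estimators to integral covers.
Here there is one oracle, and it computes the weights of our process \emph{exactly}.
All that we need to know about the noise is~\eqref{eq:intro}, whose proof takes a few lines and no induction.
The insight that tests with constant error can suffice, provided false positives occur in proportion to the degree, is already in~\cite[Section 4.1]{MRRS26}.
That paper also has a corollary on estimating $\opt$ in small space, which we do not revisit.

Our test comes from Ghaffari's LCA for maximal independent set~\cite{Gha22}.
He draws all random numbers in advance, keeps a shrinking list of the neighbors that might be marked in a future round, and lets a vertex stop listening when the list exceeds an exponential cap.
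The resulting recurrence for the number of probes is also used in~\cite{MRRS26}, and a related early-stopping rule appeared before in~\cite{KMNT20}.
We use a single rule for an overfull list and for a marked neighbor, with caps chosen so that Markov's inequality gives the upper bound in~\eqref{eq:intro}.
Our main contribution is a set cover process for which this test suffices, together with its analysis and its rounding by independent runs.

\subsection{Related Work}
\paragraph{Multiplicative updates.}
Lowering the weight of an element geometrically as it gets covered is standard for covering linear programs~\cite{LN93,KMW06,LOW24}.
Variables that move up and down multiplicatively appear in~\cite{AK08}, and randomized primal and dual updates that drive each other appear in~\cite{KY14}.
In~\cite{GKL21}, random uncovered elements raise the weights of their sets.
Doubling or halving a probability in response to feedback from neighbors is familiar from algorithms for maximal independent set~\cite{SJX13,Gha16}.

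\paragraph{Rounding.}
Our last step is randomized rounding~\cite{RT87} followed by covering the leftover elements directly, as in~\cite{Sri01,KMW06}.

\paragraph{Local simulation of greedy.}
Earlier sublinear-time algorithms for set cover~\cite{NO08,YYI09} simulate the greedy algorithm on randomly ordered sets.

\section{Preliminaries}\label{sec:prelim}
\subsection{Set Cover and Local Computation Algorithms}

\begin{definition}[Set cover]
An instance is a finite universe $\cE$ together with a family $\cS$ of subsets whose union is $\cE$.
A cover is a subfamily whose union is $\cE$, and $\opt$ is the least size of a cover.
\end{definition}

We identify the instance with the bipartite graph on $\cS\cup\cE$ that joins $S$ to $e$ when $e\in S$, and write $N(v)$ for the neighbors of a vertex $v$.
Note that $|\cE|\le\Delta\cdot\opt$.

\begin{definition}[LCA for set cover]
An LCA knows $\Delta$ and $f$, has access to a shared random string, and keeps no state between queries.
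A \emph{probe} $(v,i)$ returns the $i$th entry in the adjacency list of $v$, or reports that there is none.
The instance and the random string determine a cover $\cC$.
Queried on a set, the LCA says whether it is in $\cC$.
Queried on an element, it names a set of $\cC$ containing that element.
\end{definition}

This is the model of~\cite{MRRS26}. As there, only probes to the instance are counted.

\subsection{Parameters}
We write $\log$ for the base-$2$ logarithm.
We assume $\Delta,f\ge2$, since otherwise letting each element take the first set in its list is optimal and needs $O(1)$ probes.
We also round $\Delta$ up to a power of two.

Let $L$ be the least power of two with $2^L\ge256fL$.
Every real number that is at least $16\log f$ satisfies this inequality, so $16\le L\le32\log f$.
Put
\[
\varphi=2^{-L},\qquad \eta=\frac1{4L},\qquad T=64L\log\Delta .
\]
These are the minimum weight of a set, the growth rate of the element weights, and the number of rounds.
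They satisfy $T=O(\log\Delta\cdot\log f)$ and
\begin{equation}\label{eq:params}
\eta T=16\log\Delta,\qquad f\varphi\le1,\qquad f\varphi T\le\tfrac14\log\Delta .
\end{equation}

\section{Designing the Main LCA}\label{sec:main}
Algorithm~\ref{alg:process} defines a weight $\wt_t(v)$ for each vertex $v$ and each $0\le t\le T$.
It uses independent uniform numbers $\rho_t(v)\in(0,1]$, one for each vertex and round, read from the shared random string.\footnote{Finitely many bits suffice. Every threshold to which we compare a random number is a multiple of $1/M$, where $M=2^L\Delta(4L)^T$ is a power of two. Drawing the numbers uniformly from $\{1/M,2/M,\dots,1\}$ therefore changes no probability.}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $\wt_0(S)\gets\varphi$ for every set $S$, and $\wt_0(e)\gets1/\Delta$ for every element $e$
\For{$t=0,1,\dots,T-1$}
  \For{every vertex $v$}
    \State $N_{s,t}(v)\gets\{u\in N(v):\rho_t(u)\le2^{t-s}\,\wt_s(u)\}$ for $s=0,\dots,t$
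    \State $v$ is \emph{hit} in round $t$ if $|N_{s,t}(v)|\ge16^{t-s}$ for some $s\in\{0,\dots,t\}$
  \EndFor
  \For{every set $S$}
    \State $\wt_{t+1}(S)\gets\min\{1,2\,\wt_t(S)\}$ if $S$ is hit, and $\max\{\varphi,\wt_t(S)/2\}$ otherwise
  \EndFor
  \For{every element $e$}
    \State $\wt_{t+1}(e)\gets\wt_t(e)/4$ if $e$ is hit, and $(1+\eta)\,\wt_t(e)$ otherwise
  \EndFor
\EndFor
\end{algorithmic}
\caption{The weight process.}
\label{alg:process}
\end{algorithm}

\paragraph{Description of Algorithm~\ref{alg:process}.}
The update rules guarantee that, for every vertex $v$ and round $t$,
\begin{equation}\label{eq:smooth}
\wt_t(v)/4\ \le\ \wt_{t+1}(v)\ \le\ 2\,\wt_t(v).
\end{equation}
Say that $u$ \emph{fires} in round $t$ if $\rho_t(u)\le\wt_t(u)$.
The case $s=t$ of the test says that $v$ is hit whenever a neighbor fires.
For $s<t$, the list $N_{s,t}(v)$ holds the neighbors that might still fire in round $t$, judging by their weights at time $s$.
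If one of these lists is too long to follow, then $v$ counts as hit as well.

For each set $S$, define the nonnegative number
\[
z(S)=\sum_{t=0}^{T-1}\E\big[\wt_t(S)-\varphi\big].
\]
The rest of this section proves the following theorem.

\begin{theorem}\label{thm:frac}
Algorithm~\ref{alg:process} has the following properties.
\begin{enumerate}
\item[(a)] Any weight $\wt_t(v)$ can be computed with at most $(\Delta+f)\cdot64^t$ probes.
\item[(b)] Every element $e$ satisfies $\sum_{S\ni e}z(S)\ge\log\Delta$.
\item[(c)] $\sum_{S\in\cS}z(S)=O(\log\Delta)\cdot\opt$.
\end{enumerate}
\end{theorem}

\subsection{Query Complexity}
\begin{proof}[Proof of Theorem~\ref{thm:frac}(a)]
The weights at time $0$ need no probes.
Assume the claim up to time $t$.
To compute $\wt_{t+1}(v)$, we compute $\wt_t(v)$ recursively and decide as follows whether $v$ is hit in round $t$.

By~\eqref{eq:smooth}, the lists are nested: $N_{0,t}(v)\supseteq N_{1,t}(v)\supseteq\dots\supseteq N_{t,t}(v)$.
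We build them in this order, and we stop as soon as $|N_{s,t}(v)|\ge16^{t-s}$, since $v$ is then known to be hit.
The first list is found by reading $N(v)$, which takes at most $\Delta+f$ probes.
For $s\ge1$, we find $N_{s,t}(v)$ by recursively computing $\wt_s(u)$ for each $u\in N_{s-1,t}(v)$.
As we have not stopped, there are fewer than $16^{t-s+1}$ such $u$.
The total number of probes is at most
\[
(\Delta+f)\Big(64^t+1+\sum_{s=1}^{t}16^{t-s+1}\,64^s\Big)
\le(\Delta+f)\,64^t\Big(2+16\sum_{j\ge0}4^{-j}\Big)
\le(\Delta+f)\,64^{t+1}.\qedhere
\]
\end{proof}

\subsection{Approximation Ratio}
The \emph{load} of a vertex $v$ at time $t$ is $\lambda_t(v)=\sum_{u\in N(v)}\wt_t(u)$.
We write $\Pr_t$ and $\E_t$ for probability and expectation conditioned on the random numbers of rounds $0,\dots,t-1$.
This conditioning fixes $\wt_0,\dots,\wt_t$ and leaves the numbers $\rho_t(u)$ independent and uniform.

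\begin{lemma}[Probability of a hit]\label{lem:hit}
For every vertex $v$ and round $t$,
\[
1-\exp(-\lambda_t(v))\ \le\ \Pr\nolimits_t[v\text{ is hit in round }t]\ \le\ 2\lambda_t(v).
\]
\end{lemma}
\begin{proof}
If $v$ is not hit, then no neighbor fires.
The latter event has probability $\prod_{u\in N(v)}\max\{0,1-\wt_t(u)\}\le\exp(-\lambda_t(v))$.
For the upper bound, \eqref{eq:smooth} gives $\E_t|N_{s,t}(v)|\le2^{t-s}\lambda_s(v)\le8^{t-s}\lambda_t(v)$.
By Markov's inequality and a union bound, $v$ is hit with probability at most $\sum_{s=0}^t(8/16)^{t-s}\lambda_t(v)\le2\lambda_t(v)$.
\end{proof}

\begin{lemma}[Load of a set]\label{lem:load}
For every set $S$ and every $0\le t\le T$, we have $\E[\lambda_t(S)]\le4$.
\end{lemma}
\begin{proof}
Write $\wt_t(S)=2^{-k_t}$ with $k_t\in\{0,\dots,L\}$, and consider the potential
\[
\Psi_t=\lambda_t(S)\,(L+k_t).
\]
Fix $t<T$ and let $\lambda=\lambda_t(S)$, so that $L\lambda\le\Psi_t\le2L\lambda$. We claim that
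\begin{equation}\label{eq:psi}
\E_t[\Psi_{t+1}]\le(1+\eta)\,\lambda\,\big(L+k_t-1+2\exp(-\lambda)\big).
\end{equation}
Suppose first that $k_t\ge1$.
Then $k_{t+1}=k_t-1$ if $S$ is hit, and $k_{t+1}\le k_t+1$ otherwise.
Since always $\lambda_{t+1}(S)\le(1+\eta)\lambda$, Lemma~\ref{lem:hit} gives~\eqref{eq:psi}.
If instead $k_t=0$, then $S$ fires, so all of its elements are hit.
Hence $\Psi_{t+1}\le(\lambda/4)(L+1)\le\lambda(L-1)$, and~\eqref{eq:psi} holds again.

Now $\eta(L+k_t-1)\le1/2$, and $2(1+\eta)\lambda\exp(-\lambda)\le2(1+\eta)\exp(-1)\le1$.
So~\eqref{eq:psi} yields
\[
\E_t[\Psi_{t+1}]\le\Psi_t-\lambda/2+1\le(1-\eta)\Psi_t+1 .
\]
As $\Psi_0\le2L\le1/\eta$, induction gives $\E[\Psi_t]\le1/\eta=4L$ for all $t\le T$.
The lemma follows because $\lambda_t(S)\le\Psi_t/L$.
\end{proof}

\paragraph{Every element receives enough weight.}
The weight of an element grows unless the element is hit, and Lemma~\ref{lem:load} limits that growth.

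\begin{proof}[Proof of Theorem~\ref{thm:frac}(b)]
Some set $S$ contains $e$, so $\E[\wt_T(e)]\le\E[\lambda_T(S)]\le4$.
By Jensen's inequality,
\[
\E\big[\ln\wt_T(e)-\ln\wt_0(e)\big]\le\ln(4\Delta)\le3\log\Delta .
\]
On the other hand, $\ln(1+\eta)\ge\eta/2$ and $-\ln4\ge\eta/2-2$, so in every round
\[
\ln\wt_{t+1}(e)-\ln\wt_t(e)\ge\eta/2-2\cdot\one[e\text{ is hit in round }t].
\]
Sum over $t<T$, take expectations, and use Lemma~\ref{lem:hit} and~\eqref{eq:params} to get
\[
3\log\Delta\ge8\log\Delta-4\sum_{t<T}\E[\lambda_t(e)].
\]
Therefore $\sum_{S\ni e}z(S)\ge\sum_{t<T}\E[\lambda_t(e)]-f\varphi T\ge\frac54\log\Delta-\frac14\log\Delta=\log\Delta$.
\end{proof}

\paragraph{The total weight is small.}
We track three nonnegative sums, taken over the sets, the elements, and the edges:
\[
X_t=\sum_{S}\big(\wt_t(S)-\varphi\big),\qquad
Y_t=\sum_{e}\wt_t(e),\qquad
W_t=\sum_{S}\wt_t(S)\lambda_t(S)=\sum_{e}\wt_t(e)\lambda_t(e).
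\]
Both expressions for $W_t$ equal the sum of $\wt_t(S)\,\wt_t(e)$ over all pairs with $e\in S$.

\begin{proof}[Proof of Theorem~\ref{thm:frac}(c)]
Every set $S$ satisfies
\[
\wt_{t+1}(S)-\varphi\le\tfrac12\big(\wt_t(S)-\varphi\big)+2\,\wt_t(S)\cdot\one[S\text{ is hit in round }t].
\]
Summing over the sets and using the upper bound of Lemma~\ref{lem:hit}, we get
\begin{equation}\label{eq:sets}
\E_t[X_{t+1}]\le X_t/2+4W_t .
\end{equation}
Next, fix an element $e$ and let $\lambda=\lambda_t(e)$.
By~\eqref{eq:smooth}, we always have $\lambda_{t+1}(e)+2\le2(1+\lambda)$.
The lower bound of Lemma~\ref{lem:hit} and the inequality $(1+\lambda)\exp(-\lambda)\le1$ give
\begin{align*}
\E_t\big[\wt_{t+1}(e)\,(\lambda_{t+1}(e)+2)\big]
&\le2(1+\lambda)\,\wt_t(e)\Big(\tfrac14+\big(\tfrac34+\eta\big)\exp(-\lambda)\Big)\\
&\le\wt_t(e)\,\big(\lambda/2+2+2\eta\big).
\end{align*}
Summing over the elements, we get
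\begin{equation}\label{eq:elements}
\E_t[W_{t+1}+2Y_{t+1}]\le W_t/2+2Y_t+2\eta Y_t .
\end{equation}
Let $\Phi_t=X_t+8W_t+16Y_t$. Adding $8$ times~\eqref{eq:elements} to~\eqref{eq:sets} shows that
\begin{equation}\label{eq:phi}
\E_t[\Phi_{t+1}]\le\Phi_t-X_t/2+16\eta Y_t .
\end{equation}
If $\cC^\star$ is an optimal cover, then $Y_t\le\sum_{S\in\cC^\star}\lambda_t(S)$, so $\E[Y_t]\le4\,\opt$ by Lemma~\ref{lem:load}.
Also $X_0=0$ and $W_0\le f\varphi Y_0\le Y_0=|\cE|/\Delta\le\opt$, so $\Phi_0\le24\,\opt$.
Take expectations in~\eqref{eq:phi}, sum over $t<T$, and use $\Phi_T\ge0$ to conclude that
\[
\sum_Sz(S)=\sum_{t<T}\E[X_t]\le2\Phi_0+128\,\eta T\cdot\opt\le(48+2048\log\Delta)\cdot\opt .\qedhere
\]
\end{proof}

\section{Integral Set Cover}\label{sec:integral}
We now round $z$. The LCA never computes $z$, since it needs only coins with the right biases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
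For every pair $(S,t)$ with $S\in\cS$ and $0\le t<T$, reserve a separate block of the shared random string.
The block holds the random numbers for a complete run of Algorithm~\ref{alg:process}, and one further uniform number in $(0,1]$.
The pair $(S,t)$ \emph{succeeds} if this further number is at most $\wt_t(S)-\varphi$, where the weight is taken from the run in that block.
Since $0\le\wt_t(S)-\varphi\le1$, the pair succeeds with probability $p_{S,t}=\E[\wt_t(S)-\varphi]$.
The blocks are disjoint, so these events are mutually independent.

Call $S$ \emph{drawn} if $(S,t)$ succeeds for some $t$, and call an element \emph{missed} if it lies in no drawn set.
Let $\cC$ consist of the drawn sets, together with the first set in the adjacency list of each missed element.
This is a cover for every value of the random string.

\medskip\noindent\textbf{Query complexity.}
By Theorem~\ref{thm:frac}(a), testing whether a set is drawn takes at most $T(\Delta+f)64^T$ probes.
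Queried on an element, we test its sets and return the first drawn one, or the first set in its list if none is drawn.
Queried on a set $S$, we read the adjacency lists of $S$ and of its elements, and we test $S$ and every set that meets $S$.
This reveals which elements of $S$ are missed, and hence whether $S\in\cC$.
Either query reads at most $\Delta+1$ lists and makes at most $\Delta f+1$ tests.
In the worst case it therefore takes $\poly(\Delta,f)\cdot64^T=2^{O(\log\Delta\cdot\log f)}$ probes.

\medskip\noindent\textbf{Approximation ratio.}
A set $S$ is drawn with probability at most $\sum_{t<T}p_{S,t}=z(S)$.
By independence and Theorem~\ref{thm:frac}(b), an element $e$ is missed with probability
\[
\prod_{S\ni e}\ \prod_{t<T}(1-p_{S,t})\le\exp\Big(-\sum_{S\ni e}z(S)\Big)\le\exp(-\log\Delta)\le\frac1\Delta .
\]
Theorem~\ref{thm:frac}(c) now gives $\E|\cC|\le\sum_Sz(S)+|\cE|/\Delta=O(\log\Delta)\cdot\opt$.
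\end{proof}

\end{document}
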